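\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{comm}[subsection]{Comments}

\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\OO}{\mathscr O}
\newcommand{\MM}{\mathscr M}
\newcommand{\HH}{\mathscr H}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\theequation}{\alph{equation}}

\title{A short proof of non-archimedean automatic meromorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros has shown that an analytic function on a Zariski-open subset of a
reduced Berkovich space $X$ is meromorphic on $X$ as soon as its zeros are cut
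out by a Zariski-closed subset of $X$. We give a short proof of this theorem,
in full generality, from the textbook theory of affinoid algebras. We project
finitely onto a polydisc, bound the function on a single curve, and take
traces. No extension theorem of Riemann or Levi type is used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the two statements below, which are due to
Ducros \cite[Theorem 1.1 and Corollary 1.3]{Duc24}. Throughout, $k$ is a field
of any characteristic, complete for a non-archimedean absolute value that may
be trivial. Analytic spaces are Berkovich spaces, and they need not be good,
strict or separated.

\begin{theo}\label{main}
Let $f$ be an analytic function on a Zariski-open subset $U$ of a reduced
$k$-analytic space $X$. These two conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is the restriction of a meromorphic function on $X$;
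\item[(ii)] $\{x\in U: f(x)=0\}=Z\cap U$ for some Zariski-closed $Z\subset X$.
\end{enumerate}
\end{theo}

\begin{comm}
Since $U$ need not be dense, $f$ may have several extensions. We shall single
one out by declaring that $f(x)=0$ for $x\notin U$. The local extensions will
then glue automatically.
\end{comm}

\begin{coro}\label{cor}
Let $\mathscr X$ be a reduced scheme, locally of finite type over an affinoid
algebra. An analytic function on $\mathscr X\an$ comes from $\OO(\mathscr X)$
if and only if its zero-locus is the analytification of a closed subset of
$\mathscr X$.
\end{coro}

\begin{rema}
The only earlier proof of Theorem \ref{main} that we know of is the one in
\cite{Duc24}. It reduces to the case where $X$ is the product of a disc and
another space, and $U$ is obtained by puncturing the disc. That reduction uses
Bartenwerfer's extension theorems for bounded functions and for meromorphic
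functions in codimension two. It also uses two theorems of Conrad on radicial
extensions of the ground field, the normalization of general analytic spaces,
and a tubular neighborhood lemma for quasi-smooth pairs. None of these is
needed here. The only spaces that we normalize are affinoid of dimension at
most one over an algebraically closed field.
\end{rema}

\subsection*{Strategy of the proof}
We leave the singularities of $X$ and of $X\setminus U$ as they are. In the
essential case, $X$ is strictly affinoid and integral. Noether normalization
and Weierstrass preparation then give a finite map from $X$ onto a polydisc
such that $f$ is defined and invertible wherever the last coordinate $t$ does
not vanish. The theorem follows by combining the next two results, in which
the absolute value of $k$ is assumed to be non-trivial.

\begin{lemm}[Growth on a curve]\label{curve}
Let $C$ be a strictly $k$-affinoid space of dimension at most one, let
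$t\in\OO(C)$, and let $f$ be an invertible analytic function on
$\{t\neq0\}\subset C$. Then $t^Nf$ is bounded for every large enough integer
$N$.
\end{lemm}

\begin{prop}[One fiber suffices]\label{fiber}
Let $B=k\{T_1,\dots,T_n\}$ with $n\geq0$, and let $y\in\MM(B)$ be the point
given by the Gauss norm. Let $A$ be an integral domain that contains $B\{t\}$
and is finite over it, and put $X^*=\{t\neq0\}\subset\MM(A)$. If
$f\in\OO(X^*)$ is bounded on the fiber of $X^*$ over $y$, then $bf=a$ for some
$a,b\in A$ with $b\neq0$.
\end{prop}

\subsection{About the proof of Lemma \ref{curve}}
Normalization reduces the lemma to the case of a punctured disc. There it is
the non-archimedean big Picard theorem \cite{vdP81},
\cite[Theorem 2.1]{Che02}, which is also the starting point of \cite{Duc24}.
We include the standard proof by convexity.

\subsection{Overview of the proof of Proposition \ref{fiber}}
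Suppose first that $A$ is generically separable over $B\{t\}$. For $v\in A$,
the trace of $vf$ is a Laurent series in $t$ with coefficients in $B$. It is
bounded over $y$, so it has no polar part. Dedekind's dual basis argument then
recovers $f$ from finitely many such traces. In characteristic $p$ the same
reasoning always applies to some power $f^{p^e}$. We return to $f$ by observing
that an analytic $p$-th root of a fraction is again a fraction, since otherwise
a reduced affinoid space would have a non-reduced affinoid domain.

\subsection{Borrowed ideas}
From \cite{Duc24} we take the idea of killing Laurent coefficients on one
generic fiber, and that of descending from the strict case by comparing
coefficients. The easy implication of Theorem \ref{main} and the use of GAGA
for Corollary \ref{cor} also follow that paper. Studying a function through its
traces under a finite projection is a classical device. Noether normalization
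and a generic slice are used to test algebraicity on curves by Javanpeykar and
Kucharczyk \cite{JK20} over $\mathbf C$, and by Sun \cite[Section 3]{Sun20} over
non-archimedean fields of characteristic zero; their arguments rely on
Riemann's extension theorem.

\subsection{Structure of the paper}
Section \ref{reminders} lists the standard facts that we use, and Section
\ref{proofs} contains all the proofs.

\section{Reminders on affinoid spaces}\label{reminders}

\subsection{General facts}\label{general}
The following can be found in \cite[Chapters 1 and 2]{Ber90}. Let $A$ be a
$k$-affinoid algebra and let $V=\MM(A_V)$ be an affinoid domain of $\MM(A)$.
The ring $A$ is noetherian and $A_V$ is flat over it. An element of $A$ is
nilpotent if it vanishes at every point, and invertible if it vanishes at none.
Extension of scalars to a completed algebraic closure of $k$ induces a
surjection on spectra.

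A finite $A$-algebra $A'$ is affinoid, and strictly so if $A$ is. The points of
$\MM(A')$ are the multiplicative seminorms on $A'$ that restrict to points of
$\MM(A)$. The preimage of $V$ in $\MM(A')$ is an affinoid domain with algebra
$A'\otimes_AA_V$.

\subsection{Strictly affinoid algebras}\label{strict}
Whenever we say ``strictly affinoid'', the absolute value of the ground field
is understood to be non-trivial. If $B$ is a Tate algebra, a \emph{Weierstrass
polynomial} is a monic element of $B[z]$ whose coefficients have Gauss norm at
most $1$.
\begin{enumerate}
\item Tate algebras are factorial. Every non-zero strictly affinoid algebra
contains a Tate algebra over which it is finite \cite[5.2.6 and 6.1.2]{BGR}.
\item After a suitable $k$-automorphism of $B\{z\}$, a given non-zero element
is a unit times a Weierstrass polynomial. The quotient of $B\{z\}$ by a
Weierstrass polynomial of degree $d$ is free of rank $d$ over $B$
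\cite[5.2.1--5.2.4]{BGR}.
\item An integral strictly affinoid algebra has finite normalization
\cite[6.1.2]{BGR}.
\item Affinoid domains of a reduced strictly affinoid space are reduced
\cite[7.3.2]{BGR}. We need this only for strictly affinoid domains.
\item A rational point at which a strictly affinoid space is regular of
dimension one has a neighborhood isomorphic to the closed unit disc. This is
the Jacobian criterion together with the implicit function theorem for
convergent power series.
\end{enumerate}

\subsection{Laurent series}\label{laurent}
Let $B$ be a Tate algebra, possibly $k$ itself, with Gauss norm $\|\cdot\|$.
For $0<\rho\leq1$, the functions on $\{|t|\geq\rho\}\subset\MM(B\{t\})$ are the
series $h=\sum_{i\in\Z}h_it^i$ with $h_i\in B$ and
$\|h_i\|\max(1,\rho^i)\to0$ as $|i|\to\infty$. The norm
\[
|h|_\rho=\max_i\|h_i\|\rho^i
\]
is multiplicative. It defines a point $\eta_\rho$ lying over the Gauss point of
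$\MM(B)$.

\subsection{Passing to the strict case}\label{kr}
Given a $k$-affinoid algebra $A$, there is a polyradius $r=(r_1,\dots,r_\ell)$
such that $k_r=k\{r^{-1}T,rT^{-1}\}$ is a non-trivially valued field and
$A_r=A\widehat\otimes_kk_r$ is strictly $k_r$-affinoid \cite[\S2.1]{Ber90}. The
elements of $A_r$ are the series $\sum_{I\in\Z^\ell}a_IT^I$ with $a_I\in A$ and
$\|a_I\|r^I\to0$. The fiber of $\MM(A_r)$ over $x\in\MM(A)$ is the spectrum of
$\HH(x)\{r^{-1}T,rT^{-1}\}$. It contains the point $x_r$ given by the norm
$\sum\lambda_IT^I\mapsto\max|\lambda_I|r^I$.

\subsection{Meromorphic functions}\label{mero}
Meromorphic functions form a sheaf for the G-topology, whose ring of sections
on an affinoid domain $V$ is the total ring of fractions of $\OO(V)$
\cite[2.23]{Duc21}. If $m$ is meromorphic, the analytic functions $h$ such that
$hm$ is analytic form a sheaf of ideals, the \emph{sheaf of denominators} of
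$m$. It is coherent: where $m=a/b$, it is the kernel of the map
$\OO\to\OO/(b)$ given by multiplication by $a$.

\section{The proofs}\label{proofs}

\subsection{Proof of Lemma \ref{curve}}
Boundedness can be checked after pulling back along a surjection. So we may
assume that $k$ is algebraically closed, and then replace $C$ by the
normalization of one of its finitely many reduced irreducible components. If
$t=0$ there is nothing to prove. Otherwise $t$ has finitely many zeros, and
they are rational points at which $C$ is regular of dimension one. The
complement of an open neighborhood of these zeros is compact, so $f$ is bounded
on it. By \ref{strict}\,(5) we may therefore assume that $C$ is the closed unit
disc, with coordinate $s$, and that the origin is the only zero of $t$.

Expand $f$ and $f^{-1}$ as Laurent series in $s$. For $0<\rho\leq1$, both
$\log|f|_\rho$ and $\log|f^{-1}|_\rho$ are convex functions of $\log\rho$,
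being suprema of affine functions. Their sum is zero, so they are affine. Thus
$|f|_\rho=c\rho^\alpha$ for some real constants $c$ and $\alpha$, and
$|f(x)|\leq c\,|s(x)|^\alpha$ at every point $x$ of the punctured disc. Since
$s$ divides $t$, the function $t^Nf$ is bounded for $N\geq\max(0,-\alpha)$.
\qed

\subsection{Proof of Proposition \ref{fiber}}
Call $h\in\OO(X^*)$ a \emph{fraction} if $bh=a$ for some $a,b\in A$ with
$b\neq0$. Put $R=B\{t\}$ and let $F\subset E$ be the fraction fields of
$R\subset A$. Let $E'$ be the separable closure of $F$ in $E$, and put
$A'=A\cap E'$ and $q=[E:E']$. Then $q$ is $1$ or a power of the characteristic,
and $a^q\in A'$ for all $a\in A$. We show first that $f^q$ is a fraction, and
then that $f$ is one.

\subsubsection{Traces}
Since $R$ is normal, $\Tr=\Tr_{E'/F}$ maps $A'$ into $R$. Choose two bases of
$E'$ over $F$ that are dual for the trace form, and clear denominators. This
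gives finitely many $u_j,v_j\in A'$ and a non-zero $\delta\in R$ such that
\begin{equation}\label{dual}
\delta h=\sum_j\Tr(v_jh)\,u_j\qquad\text{for all }h\in A'.
\end{equation}

Let $\rho\in|k^\times|$ with $\rho\leq1$. Let $R_\rho$ be the algebra of
$\{|t|\geq\rho\}\subset\MM(R)$, and let $X_\rho$ be the preimage of this domain
in $\MM(A)$. By flatness, $A'\otimes_RR_\rho$ is a subring of
$A\otimes_RR_\rho=\OO(X_\rho)$. It contains $f^q$, because raising to the power
$q$ is additive. Extend $\Tr$ to an $R_\rho$-linear map
$A'\otimes_RR_\rho\to R_\rho$. Identity \eqref{dual} persists by linearity, so
on $X_\rho$ we have
\begin{equation}\label{expansion}
\delta f^q=\sum_jc_ju_j,\qquad\text{where }c_j=\Tr(v_jf^q)\in R_\rho .
\end{equation}
These constructions commute with restriction. Hence the Laurent expansion
$c_j=\sum_{i\in\Z}c_{ij}t^i$, with $c_{ij}\in B$, does not depend on $\rho$.

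\subsubsection{The traces have no polar part}
By hypothesis there is a real number $M$ that bounds all the $|v_jf^q|$ on the
fiber of $X^*$ over $y$. Fix $\rho$ as above and let $L$ be an algebraic
closure of $\HH(\eta_\rho)$, with its absolute value. As $\eta_\rho$ is given
by a norm, $L$ contains $F$. Each $F$-embedding $\sigma\colon E\to L$ induces a
homomorphism of $R_\rho$-algebras $\sigma\colon A\otimes_RR_\rho\to L$. The
seminorm $|\sigma(\cdot)|$ is a point of $X_\rho$ lying over $\eta_\rho$, and
hence over $y$.

Since $E/E'$ is purely inseparable, the $\sigma$ correspond bijectively to the
$F$-embeddings of $E'$ into $L$. So $\Tr(h)(\eta_\rho)=\sum_\sigma\sigma(h)$
for $h\in A'$, and by linearity for $h\in A'\otimes_RR_\rho$. It follows that
\[
\|c_{ij}\|\rho^i\leq|c_j|_\rho=\Bigl|\sum_\sigma\sigma(v_jf^q)\Bigr|\leq M .
\]
Letting $\rho$ tend to $0$ gives $c_{ij}=0$ for $i<0$. Thus $c_j\in R$, and
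\eqref{expansion} shows that $f^q$ is a fraction.

\subsubsection{Extracting roots}
If $q=1$ we are done. Otherwise $k$ has characteristic $p>0$, and it is enough
to show that $h\in\OO(X^*)$ is a fraction whenever $h^p$ is. After multiplying
$h$ by a denominator of $h^p$, we may assume that $h^p=a$ with $a\in A$.

Suppose that $a$ is not a $p$-th power in $E$. Then $A[S]/(S^p-a)$ embeds in
the field $E[S]/(S^p-a)$, so it is a reduced strictly affinoid algebra. By
\ref{strict}\,(4), the algebra of its affinoid domain $\{|t|\geq1\}$ is reduced
too. But this algebra is
\[
\OO(X_1)[S]/(S^p-a)=\OO(X_1)[S]/\bigl((S-h)^p\bigr),
\]
and $\OO(X_1)$ is non-zero because it contains $R_1$. So $S-h$ is a non-zero
nilpotent, a contradiction.

Hence $a=(u/v)^p$ with $u,v\in A$ and $v\neq0$. Then $(vh-u)^p=0$, and $vh=u$
because each $X_\rho$ is reduced. \qed

\subsection{Proof of Theorem \ref{main}}
Suppose that $m$ is a meromorphic extension of $f$, with sheaf of denominators
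$\mathscr I$. The coherent ideal $m\mathscr I\subset\OO_X$ restricts to
$f\OO_U$, so its zero-locus $Z$ satisfies (ii).

Assume now (ii), and set $f(x)=0$ for $x\notin U$. If $X=\MM(A)$ is affinoid,
reduced or not, define a \emph{presentation} of $f$ to be a pair $(a,b)\in A^2$
such that $b$ lies in no minimal prime of $A$ and
\[
a(x)=b(x)f(x)\quad\text{in }\HH(x)\qquad\text{for every }x\in X .
\]
We show in \ref{essential}--\ref{nonstrict} that a presentation exists for
every affinoid $X$, and we glue in \ref{glue}. Note that condition (ii) is
preserved by pull-back along morphisms and along extensions of the ground
field.

\subsubsection{The strict integral case}\label{essential}
Let $A$ be strictly affinoid and integral. If $U\setminus Z$ is empty, then
$(0,1)$ is a presentation. Otherwise this Zariski-open set contains
$\{g\neq0\}$ for some non-zero $g\in A$. If $A$ is a field, then $U=X$ and
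$(f,1)$ is a presentation.

If $A$ is not a field, it is finite over a Tate subalgebra $B\{z\}$ in at least
one variable. The constant term of an integral equation of least degree for $g$
is a non-zero multiple of $g$, so we may assume that $g\in B\{z\}$. By
\ref{strict}\,(2) we may assume that $g$ is a Weierstrass polynomial. After
multiplying it by $z$, we may assume that its degree is positive. Let $t$ be a
new variable. Then $g-t$ is a Weierstrass polynomial in $z$ over $B\{t\}$, so
\[
B\{z\}\simeq B\{t,z\}/(g-t)
\]
is free of finite positive rank over $B\{t\}$. In this way $A$ contains
$B\{t\}$ and is finite over it, with $t=g$.

The function $f$ is invertible on $X^*=\{t\neq0\}$. The fiber of $X$ over the
Gauss point $y$ of $\MM(B)$ is finite over the closed unit disc over $\HH(y)$,
so Lemma \ref{curve} applies to it. Hence $t^Nf$ is bounded on the fiber of
$X^*$ over $y$, for some $N\geq0$. By Proposition \ref{fiber}, we have
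$bt^Nf=a$ on $X^*$ with $a,b\in A$ and $b\neq0$. Then $(ta,\,t^{N+1}b)$ is a
presentation of $f$.

\subsubsection{Several components}\label{components}
Let $A$ be any affinoid algebra, with minimal primes
$\mathfrak p_1,\dots,\mathfrak p_d$. Suppose that $f$ has a presentation on
each $\MM(A/\mathfrak p_i)$, and lift it to a pair $(a_i,b_i)\in A^2$. Choose
$e_i\notin\mathfrak p_i$ lying in $\mathfrak p_j$ for all $j\neq i$. Then $e_i$
vanishes outside $\MM(A/\mathfrak p_i)$, so $e_ia_i$ and $e_ib_if$ agree at
every point of $X$. Moreover $\sum_je_jb_j\equiv e_ib_i\not\equiv0$ modulo
$\mathfrak p_i$. Thus $(\sum e_ia_i,\sum e_ib_i)$ is a presentation on $X$. In
particular, by \ref{essential}, presentations exist on all strictly affinoid
spaces.

\subsubsection{The general affinoid case}\label{nonstrict}
By \ref{components} we may assume that $A$ is integral. Choose $r$ as in
\ref{kr}. The pull-back of $f$ to the strictly $k_r$-affinoid space $\MM(A_r)$
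has a presentation $(\sum a_IT^I,\sum b_IT^I)$. For $x\in X$, evaluation at
$x_r$ gives
\[
\max_I|a_I(x)-b_I(x)f(x)|\,r^I=0 .
\]
Some $b_I$ is non-zero, and for such an index $(a_I,b_I)$ is a presentation of
$f$.

\subsubsection{Gluing}\label{glue}
Let $X$ now be any reduced $k$-analytic space. On each affinoid domain $V$ of
$X$, choose a presentation $(a,b)$ of $f$. As $\OO(V)$ is reduced, $b$ is not a
zero divisor, so $m_V=a/b$ is a meromorphic function on $V$. If $(a',b')$ is
another presentation, then $ab'-a'b$ vanishes at every point of $V$ and is
therefore zero. Hence $m_V$ does not depend on the choice.

By flatness, $b$ restricts to a non-zero-divisor on each affinoid domain
$W\subset V$. So $(a,b)$ restricts to a presentation on $W$, and $m_V|_W=m_W$.
The $m_V$ thus define a meromorphic function $m$ on $X$. When $V\subset U$ the
pair $(f|_V,1)$ is a presentation, so $m|_U=f$. \qed

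\subsection{Proof of Corollary \ref{cor}}
The condition is clearly necessary. Conversely, let $f$ have an algebraic
zero-locus. The map $\mathscr X\an\to\mathscr X$ is faithfully flat
\cite[\S2.6]{Ber93}, so an algebraic function is determined by its
analytification, and we may assume that $\mathscr X$ is affine. Let
$\mathscr P$ be a reduced projective compactification of $\mathscr X$ over the
given affinoid algebra. Then $\mathscr P\an$ is reduced
\cite[Section 3]{Duc09}, and Theorem \ref{main} extends $f$ to a meromorphic
function $m$ on $\mathscr P\an$.

By GAGA, analytification is an equivalence between coherent sheaves on
$\mathscr P$ and on $\mathscr P\an$ \cite[Appendix A]{Poi10}. So the sheaf of
denominators of $m$ comes from an ideal $\mathscr I\subset\OO_{\mathscr P}$,
and multiplication by $m$ comes from a morphism
$\mu\colon\mathscr I\to\OO_{\mathscr P}$. As $m$ is analytic on
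$\mathscr X\an$, faithful flatness gives
$\mathscr I|_{\mathscr X}=\OO_{\mathscr X}$. The function
$\mu(1)\in\OO(\mathscr X)$ then has analytification $f$. \qed

\end{document}
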